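\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ext}{\mathrm{ext}}

\begin{document}
\title[Multiple steady states and oscillations]{Multiple steady states and sustained oscillations in the mutation--selection model for the evolution of dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the integro-differential model of Perthame--Souganidis and Lam--Lou, in which the diffusion rate of an individual is a continuous trait subject to mutation. A positive steady state exists for every mutation rate. It is known to be unique and stable when the habitat is homogeneous, or when the habitat is fixed and mutation is rare. We show that uniqueness and convergence both fail in general. For every smooth bounded domain of dimension at least two, every trait interval and every mutation rate, there are smooth time-independent resource functions with positive mean for which the model has arbitrarily many positive steady states. For other such functions it has a positive time-periodic solution and an open set of initial data whose solutions oscillate forever. The proof realizes a network of Airy operators at the bottom of the spectrum of the linear problem, and reduces the nonlinear dynamics to a quadratic system of ordinary differential equations.
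\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We investigate the long-time dynamics of the mutation--selection model
\begin{equation}\label{1-1}
\left\{
\begin{aligned}
&u_t=\theta\Delta u+\eps^2u_{\theta\theta}+\big(m(x)-\hat u(x,t)\big)u, && x\in\Omega,\ \theta\in\Theta,\ t>0,\\
&\partial_\nu u=0\ \text{ on }\partial\Omega\times\Theta,\qquad u_\theta=0\ \text{ on }\Omega\times\partial\Theta, && t>0,
\end{aligned}
\right.
\end{equation}
where $\hat u=\int_\Theta u\,d\theta$. The habitat $\Omega\subset\R^N$ is a bounded domain with smooth boundary, and $\Delta$ acts on $x$. The trait $\theta\in\Theta=(\theta_-,\theta_+)$, with $0<\theta_-<\theta_+<\infty$, is the diffusion rate, and $\eps^2>0$ is the mutation rate. Following Lam and Lou \cite{LL}, we impose the following condition on the resource.
\begin{itemize}[leftmargin=1cm]
\item[(H)] $m\in C(\bar\Omega)$ is non-constant and $\int_\Omega m\,dx>0$.
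\end{itemize}

\subsection{Background and main contributions}
Hastings \cite{Ha} showed that, in a heterogeneous and time-independent habitat, a rare mutant invades exactly when it diffuses more slowly than the resident. Dockery, Hutson, Mischaikow and Pernarowski \cite{DHMP} proved that the slower of two competitors excludes the faster one. They conjectured the same for any number of competitors, and the case of three was settled recently in \cite{Three}. They also allowed rare mutations between finitely many diffusion rates, and found a positive steady state dominated by the slowest type.

The continuum version \eqref{1-1} was studied independently by Perthame and Souganidis \cite{PS}, in a slightly different formulation, and by Lam and Lou \cite{LL}. Under (H), a positive steady state exists for every $\eps>0$ \cite[Theorem 2.1]{LL}. As $\eps\to0$ it concentrates at $\theta_-$, with an Airy profile of width $\eps^{2/3}$. Lam \cite{L1} proved, under suitable assumptions on a fixed $m$, that the positive steady state is unique and locally stable for small $\eps$. He also proved that it is globally stable when $m$ is a positive constant. Lam, Lou and Perthame \cite{LLP} described the time-dependent solutions in the limit of rare mutations, under a convexity assumption.

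These works leave open the basic question about \eqref{1-1} for general $m$ and $\eps$: \emph{is the positive steady state unique, and does it attract all positive solutions?} If all traits had the same diffusion rate, $\hat u$ would solve the diffusive logistic equation and the answer would be yes. Multiplicity or instability has been found for other nonlocal population equations \cite{L2,LX}. In \eqref{1-1}, however, growth and competition do not depend on the trait, and we know of no earlier example of either phenomenon. We answer both parts of the question in the negative. The contributions are as follows.

\textbf{(i)} We show that the number of positive steady states can be arbitrarily large, for any $\Omega$ with $N\geq2$, any $\Theta$ and any $\eps$.

\textbf{(ii)} In the same generality, we show that \eqref{1-1} can sustain oscillations, although the environment does not depend on time.

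\textbf{(iii)} We give a method for embedding quadratic ordinary differential equations in \eqref{1-1}. It exploits a mismatch of norms. The crowding that a subpopulation exerts is its $L^1$ norm in the trait, while its sensitivity to crowding is governed by its $L^2$ norm. A subpopulation with trait width $\delta$ and unit $L^2$ norm has mass of order $\sqrt\delta$. It therefore suffers competition without exerting any, and this one-way interaction can be arranged into feedback loops.

Several of our tools are classical. Realizing a weighted graph at the bottom of a spectrum goes back to Colin de Verdi\`ere \cite{CdV}. Reduction to ordinary differential equations through weakly connected regions, or through the choice of coefficients, appears in \cite{HV,Po}. We also use the ground state transform, weighted estimates of Agmon type \cite{Ag}, and the Airy scaling of \cite{LL}.

\subsection{Notation and basic definitions}
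Let $X=C(\bar\Omega\times\bar\Theta)$, and let $X^+$ be its cone of nonnegative functions. Since $\hat u\geq0$, a nonnegative solution of \eqref{1-1} is a subsolution of a linear uniformly parabolic problem. Standard parabolic theory, after even reflection in $\theta$, gives the following facts.
\begin{itemize}[leftmargin=0.8cm]
\item Problem \eqref{1-1} generates a continuous semiflow $\Pi_t$ on $X^+$. Nonzero solutions are strictly positive for $t>0$. They are also weak solutions in $H^1(\Omega\times\Theta)$, so the usual energy identities hold for almost every $t$.
\item If $\mathcal C\subset X^+$ is bounded in $L^2$ and $0<T_0\leq T_1$, then $\bigcup_{T_0\leq t\leq T_1}\Pi_t\mathcal C$ is relatively compact in $X$.
\end{itemize}
A set $\mathcal C$ is \emph{positively invariant} if $\Pi_t\mathcal C\subset\mathcal C$ for all $t\geq0$. Openness is understood relative to $X^+$. We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for $L^2$ norms and products, and $q(v)=q(v,v)$ for a symmetric form $q$. The rescaled trait will be called $z$, and we set
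\[
\omega(z)=(1+z)^{1/4},\qquad z\geq0 .
\]

\subsection{Main results}
In both theorems the integer $N\geq2$, the domain $\Omega$, the interval $\Theta$ and the number $\eps>0$ are arbitrary.

\begin{theorem}[\textbf{Multiplicity of steady states}]\label{THM1}
For every integer $n_0\geq2$ there is $m\in C^\infty(\bar\Omega)$ satisfying {\rm(H)} for which \eqref{1-1} has at least $n_0$ positive steady states. They lie in $n_0$ open, convex, positively invariant subsets of $X^+$ with pairwise disjoint closures.
\end{theorem}

\begin{theorem}[\textbf{Sustained oscillations}]\label{THM2}
There is $m\in C^\infty(\bar\Omega)$ satisfying {\rm(H)} such that:
\begin{itemize}[leftmargin=0.9cm]
\item[(i)] problem \eqref{1-1} has a positive time-periodic solution which is not a steady state;
\item[(ii)] for all $u_0$ in a nonempty open subset of $X^+$, the solution $\Pi_tu_0$ has no limit as $t\to\infty$, even weakly in $L^2$.
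\end{itemize}
\end{theorem}

\begin{remark}
In both theorems $m$ equals a positive constant outside a ball, which can be taken arbitrarily small. The function $m$ depends on $\eps$, so there is no conflict with \cite{L1}. Rather, no condition on $\Omega$, $\Theta$ and $\eps$ alone can ensure uniqueness or convergence under (H).
\end{remark}

\begin{remark}
Our functions $m$ change sign, as (H) permits. We do not settle the case of everywhere positive $m$, nor the case $N=1$. We also do not claim that the individual steady states or the periodic orbit are asymptotically stable. What we prove is that they lie in open sets which trap the nearby solutions, or to which those solutions return forever.
\end{remark}

Section~\ref{S2} constructs a linear problem on a network, with several principal modes. Section~\ref{S3} realizes it by a resource function. Section~\ref{S4} treats the nonlinear equation, and Section~\ref{S5} applies the result to two networks.

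\section{Principal modes on a network}\label{S2}
\subsection{Circuits and reducing structures}
For $\sigma\in[0,1]$, let $E_\sigma$ be the principal eigenvalue of $-\partial_z^2+z-\sigma^2/(1+z)$ on $(0,\infty)$, with the Neumann condition at $0$. Let $\eta_\sigma$ be its eigenfunction, positive on $[0,\infty)$, with $\|\eta_\sigma\|=1$. The spectrum is discrete, $E_\sigma$ is simple, and $\eta_\sigma,\eta_\sigma'$ decay exponentially. Hence the form
\[
q^\sigma(f)=\int_0^\infty\Big(f'^2+\Big(z-\frac{\sigma^2}{1+z}-E_\sigma\Big)f^2\Big)dz
\]
is nonnegative, satisfies $q^\sigma(\eta_\sigma,\cdot)=0$, and
\begin{equation}\label{2-1}
\int_0^\infty\big(f'^2+(1+z)f^2\big)dz\leq Cq^\sigma(f)\quad\text{whenever }f\perp\eta_\sigma .
\end{equation}
For $\sigma\in(0,1]$ put
\[
I(\sigma)=\sigma\int_0^\infty\frac{\eta_\sigma}{1+z}\,dz,\qquad
\kappa(\sigma)=\sigma^2\int_0^\infty\frac{\eta_\sigma^2}{(1+z)^2}\,dz\in(0,\sigma^2).
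\]

\begin{definition}
A \emph{circuit} is a finite graph with vertex set $\mathcal G\subset\mathbb Z^N$, whose edge set $\mathcal E$ consists of some nearest-neighbor pairs, together with the following data.
\begin{itemize}[leftmargin=0.8cm]
\item Each vertex is a \emph{narrow reservoir}, a \emph{wide reservoir} or a \emph{junction}. The reservoirs are numbered $1,\dots,n$, and no edge joins two narrow ones.
\item Each junction $k$ has exactly two neighbors, a narrow reservoir $i(k)$ and a wide reservoir $j(k)$. It carries numbers $\mu_k>0$ and $\sigma_k\in(0,1]$. Each narrow reservoir is adjacent to exactly one junction, and each wide reservoir to at most one.
\item $S$ is a symmetric $n\times n$ matrix. For $i\neq j$, we have $S_{ij}>0$ if $ij\in\mathcal E$ and $S_{ij}=0$ otherwise.
\end{itemize}
For each junction $k$ set $\Lambda_{i(k)j(k)}=\mu_k$ and $\Lambda_{j(k)j(k)}=\mu_k\kappa(\sigma_k)$, and let all other entries of $\Lambda$ vanish. The \emph{reduced system} of the circuit is
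\begin{equation}\label{2-2}
\dot y_i=F_i(y):=\sum_{j=1}^nS_{ij}y_j-y_i\sum_{j=1}^n\Lambda_{ij}y_j,\qquad 1\leq i\leq n .
\end{equation}
\end{definition}

We fix a circuit until the end of Section~\ref{S4}. The next definition lists what the nonlinear analysis needs from the linear problem. It will be applied to two $L^2$ spaces of functions, which depend on $z$ and on either a vertex or a point of space.

\begin{definition}
Let $a$ be a symmetric bilinear form, $b(u,w;v)$ a trilinear form, and $\varphi_1,\dots,\varphi_n$ nonnegative functions. Write $\|v\|_a^2=a(v)+\|v\|^2$. For $K,s>0$ with $Ks\leq\frac12$, we call $(a,b,\varphi)$ a \emph{$(K,s)$-structure} if the following hold for all $i,j,l$ and all $v,w$ in the domain of $a$.
\begin{itemize}[leftmargin=1.2cm]
\item[(R1)] $a(v)\geq-Ks\|v\|^2$ and $\|\omega v\|\leq K\|v\|_a$.
\item[(R2)] $\|w\|^2\leq Ka(w)$ if $w\perp\varphi_1,\dots,\varphi_n$.
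\item[(R3)] $|a(\varphi_i,v)|\leq Ks\|v\|_a$ and $\|\omega\varphi_i\|_a\leq K$.
\item[(R4)] $|b(\varphi_i,w;v)|\leq K\|w\|_a\big(s^{-1/4}\|v\|_a+s^{1/4}\|\omega v\|_a\big)$ if $\omega v$ is also in the domain.
\item[(R5)] $|\ip{\varphi_i}{\varphi_j}-\delta_{ij}|+|s^{-1}a(\varphi_i,\varphi_j)+S_{ij}|+|b(\varphi_i,\varphi_j;\varphi_l)-\delta_{ij}\Lambda_{il}|\leq Ks$.
\end{itemize}
\end{definition}

\subsection{The network problem}
Consider vectors $v=(v_k)_{k\in\mathcal G}$ with $v_k'$ and $(1+z)^{1/2}v_k$ in $L^2(0,\infty)$. Define
\begin{equation}\label{2-3}
\begin{aligned}
a(v)&=\sum_{k\in\mathcal G}\int_0^\infty\big(v_k'^2+(\ell_kz+\beta_k)v_k^2\big)dz-2\sum_{kl\in\mathcal E}t_{kl}\ip{v_k}{v_l},\\
b(u,w;v)&=\sum_{k\in\mathcal G}\gamma_k\ip{u_k}{w_k}\int_0^\infty v_k\,dz,
\end{aligned}
\end{equation}
where each edge is counted once. We now choose the coefficients. Let $s>0$ be small and $\delta=s^4$. For a narrow reservoir $i$ put $\sigma_i=1$ and $f_i(z)=\delta^{-1/2}\eta_0(z/\delta)$. For a wide reservoir $j$ put $\sigma_j=\sigma_k$ if $j=j(k)$, put $\sigma_j=0$ if it has no adjacent junction, and let $f_j=\eta_{\sigma_j}$. Set
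\[
\begin{array}{l|ccc}
 &\ell&\beta&\gamma\\ \hline
\text{narrow reservoir }i&\delta^{-3}&1-\delta^{-2}E_0-sS_{ii}&\delta\\
\text{wide reservoir }j&1&-E_{\sigma_j}-sS_{jj}&\delta\\
\text{junction }k&\delta^{-4}&\delta^{-4}&\delta^{-6}\mu_k/I(\sigma_k)
\end{array}
\]
On an edge between a junction $k$ and a reservoir $i$, let $t_{ki}=\delta^{-2}\sigma_i$. On an edge between two reservoirs, let $t_{ij}=sS_{ij}/\ip{f_i}{f_j}$. We set $t_{kl}=0$ for $kl\notin\mathcal E$. Note that all $\ell_k$ and $\gamma_k$, and all $t_{kl}$ with $kl\in\mathcal E$, are positive.

The mode $\varphi_i$ has component $f_i$ at the reservoir $i$. It has component $\delta^2\sigma_if_i/(1+z)$ at the adjacent junction, if there is one, and it vanishes elsewhere.

\begin{proposition}\label{PP2}
There is $K$, depending only on the circuit, such that $(a,b,\varphi)$ is a $(K,s)$-structure for all small $s$.
\end{proposition}

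\begin{proof}
In this proof constants depend only on the circuit.

\textbf{Step 1.} We split off the main part of $a$. At a junction $k$ write
\[
\xi_k=\delta^{-2}v_k,\qquad \tilde\xi_k=\xi_k-\frac{v_{i(k)}+\sigma_kv_{j(k)}}{1+z}.
\]
Let $q_j=q^{\sigma_j}$ for a wide reservoir. For a narrow one let $q_i(f)=\int(f'^2+(\delta^{-3}z-\delta^{-2}E_0)f^2)$, which is $\delta^{-2}q^0$ in the variable $z/\delta$. In both cases $q_i\geq0$ and $q_i(f_i,\cdot)=0$. Completing the square at each junction gives $a=q+a_1+sa_2$, where
\begin{align*}
q(v)&=\sum_{i=1}^nq_i(v_i)+\sum_{\text{junctions}}\Big(\delta^4\|\xi_k'\|^2+\int(1+z)\tilde\xi_k^2\Big),\\
a_1(v)&=\sum_{\text{junctions}}\int\frac{z\,v_{i(k)}^2-2\sigma_kv_{i(k)}v_{j(k)}}{1+z},\qquad
a_2(v)=-\sum_{i,j=1}^nS_{ij}\frac{\ip{v_i}{v_j}}{\ip{f_i}{f_j}} .
\end{align*}
Put $|v|_q^2=q(v)+\|v\|^2$. By \eqref{2-1}, at a wide reservoir we have $\int(v_j'^2+(1+z)v_j^2)\leq C|v|_q^2$, and so $\|v_j\|_\infty\leq C|v|_q$. At a narrow reservoir write $v_i=\ip{v_i}{f_i}f_i+v_i^\perp$. Rescaling \eqref{2-1} gives
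\[
\int(1+z/\delta)(v_i^\perp)^2\leq C\delta^2q_i(v_i).
\]
Since $\int f_i=C\sqrt\delta$ and $\int zf_i^2=C\delta$, it follows that
\begin{equation}\label{2-4}
\int zv_i^2\leq C\delta|v|_q^2,\qquad |\ip{v_i}{g}|\leq C\sqrt\delta\,|v|_q\big(\|g\|+\|g\|_\infty\big)
\end{equation}
for every $g\in L^2\cap L^\infty$. In particular,
\begin{equation}\label{2-5}
\sum_{i=1}^n\int(1+z)v_i^2+\sum_{\text{junctions}}\int(1+z)\xi_k^2\leq C|v|_q^2 .
\end{equation}
If $i$ is narrow and $j$ is wide, then $\delta^{-1/2}\ip{f_i}{f_j}\to\eta_{\sigma_j}(0)\int\eta_0>0$ as $\delta\to0$. Thus \eqref{2-4} and $\sqrt\delta=s^2$ yield
\begin{equation}\label{2-6}
|a_1(u,v)|\leq Cs^2|u|_q|v|_q,\qquad |a_2(u,v)|\leq C|u|_q|v|_q .
\end{equation}
Hence $\|\cdot\|_a$ and $|\cdot|_q$ are equivalent, uniformly for small $s$, and (R1) follows from \eqref{2-5} and \eqref{2-6}.

\textbf{Step 2.} We verify the remaining linear properties. For the mode $\varphi_i$ all the functions $\tilde\xi_k$ vanish. So $q(\varphi_i,v)$ consists at most of the term $\delta^4\sigma_i\ip{(f_i/(1+z))'}{\xi_k'}$ from the adjacent junction. As $\|f_i'\|\leq C/\delta$, we obtain
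\[
|q(\varphi_i,v)|\leq C\delta|v|_q,\qquad |\varphi_i|_q\leq C .
\]
Together with \eqref{2-6}, this proves the first part of (R3). The functions $\tilde\xi_k$ also vanish for $\omega\varphi_i$, and
\[
q_i(\omega f_i)=q_i(f_i,\omega^2f_i)+\|\omega'f_i\|^2\leq1 .
\]
This gives the second part of (R3). Moreover $a_2(\varphi_i,\varphi_j)=-S_{ij}$ and $\ip{\varphi_i}{\varphi_j}=\delta_{ij}+O(\delta^4)$, so the first two terms in (R5) are $O(s)$.

If $w$ is orthogonal to all the modes, then $|\ip{w_i}{f_i}|\leq\delta^2\|w\|$ at each reservoir. At each junction, $\|w_k\|\leq C\delta^2|w|_q$ by \eqref{2-5}. By \eqref{2-1} and its rescaled version, $\|w\|^2\leq Cq(w)+C\delta^4|w|_q^2$. Hence $|w|_q^2\leq Cq(w)$, and (R2) follows from \eqref{2-6}.

\textbf{Step 3.} We estimate $b$. With superscripts indicating the argument, a junction contributes
\[
\frac{\mu_k}{I(\sigma_k)}\ip{\xi_k^u}{\xi_k^w}\int\xi_k^v\,dz
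\]
to $b(u,w;v)$. By the Cauchy--Schwarz inequality,
\[
\int|f|\leq C\Big(\int(1+z)^{5/4}f^2\Big)^{1/2}\leq C\Big(\int(1+z)f^2\Big)^{1/4}\Big(\int(1+z)(\omega f)^2\Big)^{1/4}.
\]
So \eqref{2-5} gives $|b(\varphi_i,w;v)|\leq C|w|_q|v|_q^{1/2}|\omega v|_q^{1/2}$, which implies (R4).

The reservoirs contribute $O(\delta)$ to $b(\varphi_i,\varphi_j;\varphi_l)$. At a junction $k$ only two modes are present. The narrow one has $\xi=f_{i(k)}/(1+z)$, with $\|\xi\|^2=1+O(\delta)$ and $\int\xi=O(\sqrt\delta)$. The wide one has $\xi=\sigma_k\eta_{\sigma_k}/(1+z)$, with $\|\xi\|^2=\kappa(\sigma_k)$ and $\int\xi=I(\sigma_k)$. Their scalar product is $O(\sqrt\delta)$. Therefore $b(\varphi_i,\varphi_j;\varphi_l)=\delta_{ij}\Lambda_{il}+O(s^2)$, which completes (R5).
\end{proof}

\section{Realization of the network by a resource function}\label{S3}
The substitution $\theta=\theta_-\theta'$, $t=t'/\theta_-$, $m=\theta_-m'$, $\eps^2=\theta_-^3\eps'^2$ preserves the form of \eqref{1-1}. From now on we therefore assume that $\theta_-=1$. In this section $s$ is fixed with $Ks\leq\frac14$, and constants may depend on $s$.

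\subsection{The spatial operator}
To each vertex and each edge we attach the unit cubes
\[
O_k=2k+(-\tfrac12,\tfrac12)^N,\qquad O_{kl}=k+l+(-\tfrac12,\tfrac12)^N .
\]
Thus $O_{kl}$ shares two opposite faces with $O_k$ and $O_l$. Let $p_*:\R\to[0,1]$ be continuous, equal to $1$ on $[-\frac12,\frac12]$, equal to $0$ outside $(-\frac32,\frac32)$, and affine in between. Set $p_k(x)=\prod_{i=1}^Np_*(x_i-2k_i)$. Then $p_k=1$ on $O_k$, and $p_k$ is affine on each $O_{kl}$. It vanishes on the cubes of all other vertices and edges. Fix balls $B_0\Subset B\Subset B_1$ centered at the origin, such that $B_0$ contains the support of every $p_k$.

\begin{lemma}\label{LEM31}
There are $\Gamma,L>0$ and functions $\psi_k\in C^\infty(\R^N)$, positive in $O_k$ and zero elsewhere, such that
\[
\int\psi_k^2=1,\qquad\int\psi_k^3=\Gamma\gamma_k,\qquad\int|\nabla\psi_k|^2=L\ell_k\qquad(k\in\mathcal G).
\]
\end{lemma}
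\begin{proof}
Consider the smooth functions of unit $L^2$ norm which are positive exactly on $O_k$. They are joined to one another by normalized convex combinations, and $\int\psi^3$ is unbounded among them. So for large $\Gamma$ the first two conditions can be met for all $k$.

Given such a function $\psi$, choose a ball in $O_k$, with center $x_0$, on which $\partial_1\psi\neq0$. Let $\varrho(r)$ be a smooth cut-off in $r=|x-x_0|$, equal to $1$ near $x_0$ and supported in this ball. Let $R_t$ rotate $x$ about $x_0$ in the $(x_1,x_2)$-plane through the angle $t\varrho(r)$. This diffeomorphism preserves volume, so $\psi\circ R_t$ still satisfies the first two conditions. If $\mathcal R$ denotes the generator of the rotations, then
\[
\partial_r(\psi\circ R_t)=(\partial_r\psi+t\varrho'\,\mathcal R\psi)\circ R_t,\qquad \varrho'\,\mathcal R\psi\not\equiv0 .
\]
Hence $\int|\nabla(\psi\circ R_t)|^2$ is continuous in $t$ and tends to infinity. Any large $L$ can therefore be used.
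\end{proof}

Let $\Psi=\sum_k\psi_k$. Suppose that $\tau>0$ and that $\Phi$ is smooth and positive on $\bar B$ and constant near $\partial B$. Put $h=-\Delta\Phi/\Phi\in C_c^\infty(B)$. The ground state transform gives
\begin{equation}\label{3-1}
Q(f):=\frac1\tau\int_B\big(|\nabla f|^2-hf^2\big)=\frac1\tau\int_B\Phi^2\Big|\nabla\frac f\Phi\Big|^2,\qquad f\in H^1(B).
\end{equation}
We write $|f|_Q^2=Q(f)+\|f\|^2$, $c_k=c_k(f)=\ip f{\psi_k}$ and $\psi_k^\tau=\Phi p_k$.

\begin{lemma}\label{LEM32}
There are a sequence $\tau\to0$ and functions $\Phi=\Phi_\tau$ as above, with $\Phi\to\Psi$ in $C^1(\bar B)$, such that the following hold uniformly for $f\in H^1(B)$:
\begin{itemize}[leftmargin=0.9cm]
\item[(a)] $\|f-\sum_kc_k\psi_k\|_{H^1(B)}\leq o(1)|f|_Q$;
\item[(b)] $Q(f)\geq\sum_{kl\in\mathcal E}t_{kl}(c_k-c_l)^2-o(1)|f|_Q^2$;
\item[(c)] $|Q(\psi_k^\tau,f)-\sum_lt_{kl}(c_k-c_l)|\leq o(1)|f|_Q$;
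\item[(d)] $\|f\|^2\leq C\big(\|\nabla f\|^2+\tau Q(f)\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $g_0=\sqrt{t_{kl}}$ on $O_{kl}$ for $kl\in\mathcal E$, and $g_0=0$ elsewhere. Given $\vartheta>0$, choose a smooth positive $g\geq g_0$ on $\bar B$, constant near $\partial B$, with $\int(g^2-g_0^2)|\nabla p_k|^2\leq\vartheta^2$ for all $k$. Set
\[
\Phi=\Psi+\sqrt\tau\,g .
\]
We claim that for all small $\tau$, statements (a)--(c) hold with $2\vartheta$ in place of $o(1)$. It suffices to consider sequences $\tau\to0$ and $f=f^\tau$ with $|f|_Q\leq1$, and to argue along subsequences.

Let $p=f/\Phi$. By \eqref{3-1},
\[
\int_Bg^2|\nabla p|^2\leq1,\qquad\int_B\Phi^2|\nabla p|^2\leq\tau,\qquad\int_B\Psi^2p^2\leq1 .
\]
So $p$ is bounded in $H^1(B)$. We may assume that $p\to\bar p$ weakly in $H^1$ and strongly in $L^2$. By the second bound, $\bar p$ equals a constant $\bar c_k$ on each $O_k$. Since $\nabla f=\Phi\nabla p+p\nabla\Phi$, we get $f\to\sum_k\bar c_k\psi_k$ in $H^1(B)$. Thus $c_k\to\bar c_k$, and (a) follows. The traces of $\bar p$ on the two end faces of $O_{kl}$ are $\bar c_k$ and $\bar c_l$, so
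\[
\liminf Q(f)\geq\int_Bg_0^2|\nabla\bar p|^2\geq\sum_{kl\in\mathcal E}t_{kl}(\bar c_k-\bar c_l)^2 .
\]
This gives (b). Next, $\nabla p_k=0$ wherever $\Psi>0$, and hence
\[
Q(\psi_k^\tau,f)=\int_Bg^2\nabla p_k\cdot\nabla p\ \longrightarrow\ \sum_lt_{kl}(\bar c_k-\bar c_l)+\int_B(g^2-g_0^2)\nabla p_k\cdot\nabla\bar p .
\]
The last integral is at most $\vartheta$ in absolute value, which proves the claim. Now let $\vartheta\to0$ along a sequence. For each $\vartheta$ take $\tau\leq\vartheta$ so small that the claim holds and $\sqrt\tau\|g\|_{C^1}\leq\vartheta$.

For (d), fix a ball $D$ compactly contained in some $O_k$ with $\nabla\psi_k\neq0$ on $\bar D$. Then $|\nabla\log\Phi|\geq c>0$ on $D$ for small $\tau$. Since $\tau Q(f)=\int_B|\nabla f-f\nabla\log\Phi|^2$, the right side of (d) controls $\int_Df^2$. Poincar\'e's inequality finishes the proof.
\end{proof}

\subsection{The space--trait operator}
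Let $Z=L(\theta_+-1)/\tau$. Choose $e\in C_c^\infty(B)$ equal to $e_k:=\sum_lt_{kl}-\beta_k$ on $O_k$. With this notation, \eqref{2-3} reads
\[
a(v)=\sum_{k\in\mathcal G}\int_0^\infty\big(v_k'^2+(\ell_kz-e_k)v_k^2\big)dz+\sum_{kl\in\mathcal E}t_{kl}\|v_k-v_l\|^2 .
\]
On $H^1(B\times(0,Z))$ define
\begin{align*}
a_\tau(v)&=\int_0^Z\Big[Q(v(\cdot,z))+\int_B\Big(\frac zL|\nabla v|^2+v_z^2-ev^2\Big)dx\Big]dz,\\
b_\tau(u,w;v)&=\frac1\Gamma\int_B\Big(\int_0^Zuw\,dz\Big)\Big(\int_0^Zv\,dz\Big)dx .
\end{align*}
For a vector $f=(f_k(z))_{k\in\mathcal G}$ put $f^\tau=\sum_k\psi_k^\tau(x)f_k(z)$. In particular, the lifted modes $\varphi_i^\tau$ are Lipschitz, nonnegative, and vanish for $x\notin B_0$.

\begin{proposition}\label{PP3}
For all small $\tau$ in the sequence of Lemma~\ref{LEM32}, the triple $(a_\tau,b_\tau,\varphi^\tau)$ is a $(2K,s)$-structure.
\end{proposition}

\begin{proof}
Call a sequence $v=v^\tau$ \emph{bounded} if $a_\tau(v)$ and $\|v\|$ are bounded above. We extend such functions, and their derivatives, by zero for $z>Z$.

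\textbf{Step 1.} We prove compactness and lower semicontinuity. For a bounded sequence, Lemma~\ref{LEM32}(a),(d) and the bound $\tau z\leq C$ give
\begin{equation}\label{3-2}
\int_0^Z\Big(|v|_Q^2+(1+z)\|v\|_{H^1(B)}^2+\|v_z\|_{L^2(B)}^2\Big)dz\leq C .
\end{equation}
Let $c_k^\tau(z)=c_k(v(\cdot,z))$. Along a subsequence, $c^\tau\to c$ locally uniformly and $(c^\tau)'\rightharpoonup c'$ in $L^2(0,\infty)$, where $c$ lies in the domain of $a$. We call $c$ the \emph{limit} of $v$. Use Lemma~\ref{LEM32}(a) for $z\leq R$, and \eqref{3-2} together with $\omega^2/(1+z)\leq R^{-1/2}$ for $z>R$. Letting $R\to\infty$ yields
\begin{equation}\label{3-3}
\int_0^\infty\omega^2\Big\|v-\sum_kc_k\psi_k\Big\|_{H^1(B)}^2dz\to0 .
\end{equation}
In particular $\|v\|\to\|c\|$ and $\|\omega v\|\to\|\omega c\|$. Moreover,
\begin{equation}\label{3-4}
\liminf a_\tau(v)\geq a(c).
\end{equation}
Indeed, the term with $Q$ is handled by Lemma~\ref{LEM32}(b), and the term with $v_z$ by Bessel's inequality. The term with $e$ converges by \eqref{3-3}. By \eqref{3-3} and Lemma~\ref{LEM31}, the term with $z|\nabla v|^2$, restricted to $z\leq R$, converges to $\sum_k\ell_k\int_0^Rzc_k^2$ for each $R$.

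\textbf{Step 2.} We pass to the limit against the modes. Suppose that $f$ and $f'$ decay exponentially. We have $\psi_k^\tau\to\psi_k$ in $W^{1,\infty}(B)$, and $Q(\psi_k^\tau)$ is bounded by Lemma~\ref{LEM32}(c). Thus $f^\tau$ is a bounded sequence with limit $f$. If $v$ is bounded with limit $c$, then
\begin{equation}\label{3-5}
\ip{f^\tau}{v}\to\ip fc,\qquad a_\tau(f^\tau,v)\to a(f,c).
\end{equation}
Here we use Lemma~\ref{LEM32}(c) and \eqref{3-2} for the term with $Q$, the weak convergence of $(c^\tau)'$ for the term with $v_z$, and \eqref{3-3} for the others.

Now suppose that $w$, $v$ and $\omega v$ are bounded, with limits $d$, $c$ and $\omega c$. Then $\int(1+z)^{3/2}\|v\|_{L^2(B)}^2dz$ is bounded, by \eqref{3-2} for $\omega v$. Together with \eqref{3-3}, this gives
\[
\int v\,dz\to\sum_k\psi_k\int c_k\,dz,\qquad\int f^\tau w\,dz\to\sum_k\psi_k^2\ip{f_k}{d_k}\qquad\text{in }L^2(B).
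\]
By Lemma~\ref{LEM31},
\begin{equation}\label{3-6}
b_\tau(f^\tau,w;v)\to b(f,d;c).
\end{equation}

\textbf{Step 3.} We transfer (R1)--(R5). Property (R5) and the second part of (R3) follow, with the constant $2K$, from \eqref{3-5} and \eqref{3-6}.

If the first part of (R1) failed along a subsequence, there would be $v$ with $\|v\|=1$ and $a_\tau(v)<-2Ks$. Its limit would satisfy $\|c\|=1$ and $a(c)\leq-2Ks$, contrary to Proposition~\ref{PP2}. The same argument proves (R2), since orthogonality to the modes passes to the limit by \eqref{3-5}.

We now know that $\|v\|^2\leq2\|v\|_{a_\tau}^2$, so sequences bounded in $\|\cdot\|_{a_\tau}$ are bounded. Suppose that one of the remaining inequalities failed, with the constant $2K$, along a subsequence. Normalize by $\|v\|_{a_\tau}=1$ in (R1) and (R3). In (R4), normalize by $\|w\|_{a_\tau}=1$ and $s^{-1/4}\|v\|_{a_\tau}+s^{1/4}\|\omega v\|_{a_\tau}=1$. The left side converges, by \eqref{3-3}, \eqref{3-5} or \eqref{3-6}. The normalized quantities are at most $1$ in the limit, by \eqref{3-4}. This contradicts the same inequality for the network, which holds with the constant $K$.
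\end{proof}

\section{Reduction of the nonlinear problem}\label{S4}
\subsection{Choice of the resource}
Let $\Omega$ and $\eps$ be given, fix $x_0\in\Omega$, and put $\lambda=\tau^{3/2}/(L\eps)$. The substitution
\[
x=x_0+\lambda x',\qquad t=\lambda^2t',\qquad u=\lambda^{-2}u',\qquad m=\lambda^{-2}m'
\]
preserves \eqref{1-1} and (H). It replaces $\eps^2$ by $\tau^3/L^2$, and $\Omega$ by $(\Omega-x_0)/\lambda$. Given $s$, we fix $\tau$ so small that Proposition~\ref{PP3} applies and the new domain contains $\bar B_1$. We keep the name $\Omega$ for this domain and drop the primes.

Next put $\theta=1+\tau z/L$ and $u=(sL/\Gamma)v$, and use $s\tau t$ as the new time. With $\hat v=\int_0^Zv\,dz$, problem \eqref{1-1} becomes
\begin{equation}\label{4-1}
sv_t=\tau^{-1}(\theta\Delta v+mv)+v_{zz}-s\Gamma^{-1}\hat vv\quad\text{in }\Omega\times(0,Z),
\end{equation}
with Neumann conditions. We keep the notation $X^+$ and $\Pi_t$ in these variables. We also write $a,b,\varphi_i$ for $a_\tau,b_\tau,\varphi_i^\tau$. The forms $a$ and $b$, and the norm $\|\cdot\|_a$, involve only $x\in B$. The symbols $\|\cdot\|$, $\|\cdot\|_B$ and $\|\cdot\|_{\ext}$ denote $L^2$ norms over $x\in\Omega$, $x\in B$ and $x\in\Omega\setminus B$, respectively.

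Choose smooth $\zeta,\zeta_1:\R^N\to[0,1]$ such that $\zeta=0$ on $B_0$, $\zeta=1$ on a neighborhood of $\R^N\setminus B$, $\zeta_1=0$ on $B$, and $\zeta_1=1$ outside $B_1$. For large $M$ define
\begin{equation}\label{4-2}
m=h+\tau e-\theta_+M^2|\nabla\zeta|^2+M^3\zeta_1,\qquad\chi=\exp(-M\zeta).
\end{equation}
Then $m$ is smooth, and it satisfies (H) when $M$ is large. The last term of $m$ makes its mean positive. The preceding term isolates the circuit from the rest of the habitat.

For $v\in X^+$, let $\bar v=\sum_iy_i\varphi_i$ be the $L^2$-orthogonal projection of $v$ onto the span of the modes. This defines $y=y(v)\in\R^n$. Put
\[
w=\chi(v-\bar v)=\chi v-\bar v,\qquad W=\omega\chi v,\qquad E(v)=\|w\|^2+s\|W\|^2 .
\]
Note that $w\perp\varphi_i$ for all $i$. The map $y$ is linear and bounded on $L^2$. The functional $E$ is continuous and convex, and its sublevel sets are bounded in $L^2$.

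\begin{lemma}\label{LEM41}
Let $R>0$. There are $c,C,s_0>0$, depending only on $R$ and the circuit, with the following property. If $s<s_0$, and $M$ is large enough once $s$ and $\tau$ are fixed, then for each nonnegative solution of \eqref{4-1} there is a locally integrable function $G(t)\geq1$ with $E\leq2sG$, such that
\begin{equation}\label{4-3}
\dot E\leq C-cG,\qquad|\dot y-F(y)|\leq Cs^{1/4}G
\end{equation}
at almost every time at which $|y|\leq R$.
\end{lemma}

\begin{proof}
Constants denoted by $C_*$ may depend on $s$ and $\tau$, but not on $M$. Define
\[
D=\|w\|_a^2+\|w\|_{\ext}^2+s\big(\|W\|_a^2+\|W\|_{\ext}^2\big),\qquad G=1+D/s .
\]
By (R1) we have $E\leq2D\leq2sG$. By (R3) and (R5), $\|\bar v\|_a+\|\omega\bar v\|_a\leq C$ when $|y|\leq R$.

\textbf{Step 1.} We control the region outside $B$. Let
\[
\tilde a(f)=\int_\Omega\int_0^Z\Big(\tau^{-1}\big(\theta|\nabla f|^2-mf^2\big)+f_z^2\Big)dz\,dx
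\]
be the form of the linear part of \eqref{4-1}. Recall that $\theta/\tau=1/\tau+z/L$ and $\theta\leq\theta_+$. From \eqref{4-2},
\begin{equation}\label{4-4}
\begin{aligned}
\tilde a(f,\chi^2f)&=\tilde a(\chi f)-\tau^{-1}\iint\theta M^2|\nabla\zeta|^2(\chi f)^2\\
&\geq a(\chi f)+\exp(-2M)\int_{\Omega\setminus B}\int_0^Z\big(f_z^2-\tau^{-1}M^3f^2\big).
\end{aligned}
\end{equation}
Let $\nu=\tau^{-1}M^3+2$. For $f=v$ or $f=\omega v$, and for almost every $x$, we claim that
\begin{equation}\label{4-5}
(\nu-s\Gamma^{-1}\hat v)\int_0^Zf^2dz-\int_0^Zf_z^2dz\leq C_*\nu^4 .
\end{equation}
This is clear if $s\Gamma^{-1}\hat v\geq\nu$. Otherwise $\|f\|_{L^1(0,Z)}\leq C_*\nu$, since $v\geq0$. In the $z$ variable we have $\|f\|_\infty\leq Z^{-1}\|f\|_{L^1}+Z^{1/2}\|f_z\|$, and so
\[
\nu\|f\|^2\leq\nu\|f\|_{L^1}\|f\|_\infty\leq C_*\nu^3+C_*\nu^2\|f_z\|\leq C_*\nu^4+\|f_z\|^2 .
\]
This proves \eqref{4-5}. We take $M$ so large that $C_*\nu^4|\Omega|\exp(-2M)\leq s^2$.

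\textbf{Step 2.} We prove the first inequality in \eqref{4-3}. Test \eqref{4-1} with $\chi w=\chi^2(v-\bar v)$. Since $\bar v_t\perp w$, the time derivative gives $\frac s2\frac d{dt}\|w\|^2$. On $B_0$ we have $\chi=1$ and $m=h+\tau e$. Hence the linear terms give
\[
a(\bar v,w)+\tilde a\big(v-\bar v,\chi^2(v-\bar v)\big),
\]
and the nonlinear term gives $s\,b(\bar v,w;\chi v)+s\Gamma^{-1}\iint\hat vw^2$. Discard the part of the last integral over $B$, which is nonnegative. Then \eqref{4-4} and \eqref{4-5} yield
\[
\frac s2\frac d{dt}\|w\|^2+a(w)+\|w\|_{\ext}^2\leq-a(\bar v,w)-s\,b(\bar v,w;\chi v)+s^2 .
\]
By (R2) we have $a(w)\geq c\|w\|_a^2$. By (R3) and (R4), the right side is at most
\[
Cs\|w\|_a\Big(s^{-1/4}\big(1+\|w\|_a\big)+s^{1/4}\|W\|_a\Big)+s^2 .
\]
For small $s$, Young's inequality therefore gives
\begin{equation}\label{4-6}
\frac s2\frac d{dt}\|w\|^2+c\|w\|_a^2+\|w\|_{\ext}^2\leq Cs^{3/2}+Cs^{5/2}\|W\|_a^2 .
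\end{equation}

Next, test \eqref{4-1} with $\chi^2\omega^2v$. We have
\[
\tilde a(v,\chi^2\omega^2v)=\tilde a(\omega v,\chi^2\omega v)-\|\omega'\chi v\|^2,\qquad 0\leq\omega'\leq\omega .
\]
Discard the nonlinear term over $B$ again. Using \eqref{4-4} and \eqref{4-5} with $f=\omega v$, and then (R1), we get
\begin{equation}\label{4-7}
\frac s2\frac d{dt}\|W\|^2+\|W\|_a^2+\|W\|_{\ext}^2\leq2\|W\|_B^2+s^2\leq C\big(1+\|w\|_a^2\big).
\end{equation}
Adding $s$ times \eqref{4-7} to \eqref{4-6} gives $\frac s2\dot E+cD\leq Cs$ for small $s$. This is the required inequality.

\textbf{Step 3.} We derive the equation for $y$. Testing \eqref{4-1} with $\varphi_i$ gives
\[
\sum_j\ip{\varphi_i}{\varphi_j}\dot y_j=-s^{-1}a(\varphi_i,\bar v+w)-b(\varphi_i,\bar v+w;\bar v+w).
\]
By (R5), the terms without $w$ add up to $F_i(y)+O(s)$. By the definition of $G$,
\[
\|w\|_a\leq\sqrt{sG},\qquad\|\omega w\|_a\leq\|W\|_a+C\leq C\sqrt G .
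\]
Hence (R3) and (R4) give
\begin{gather*}
s^{-1}|a(\varphi_i,w)|\leq C\sqrt{sG},\qquad|b(\varphi_i,w;\bar v)|\leq Cs^{1/4}\sqrt G,\\
|b(\varphi_i,\bar v+w;w)|\leq C\big(1+\sqrt{sG}\big)s^{1/4}\sqrt G .
\end{gather*}
Each of these is at most $Cs^{1/4}G$. The matrix $(\ip{\varphi_i}{\varphi_j})$ is the identity up to $O(s)$, so the proof is complete.
\end{proof}

\subsection{Steady states and periodic solutions}
\begin{lemma}\label{LEM42}
Let $\mathcal C\subset X^+$ be nonempty, closed, convex and bounded in $L^2$.
\begin{itemize}[leftmargin=0.9cm]
\item[(i)] Suppose that $T:\mathcal C\to[T_0,T_1]\subset(0,\infty)$ is continuous and $\Pi_{T(v)}v\in\mathcal C$ for all $v\in\mathcal C$. Then $\Pi_{T(v)}v=v$ for some $v\in\mathcal C$.
\item[(ii)] If $\mathcal C$ is positively invariant, then it contains a steady state.
\end{itemize}
\end{lemma}
\begin{proof}
The map in (i) is continuous and has relatively compact image, so Schauder's theorem applies. For (ii), part (i) provides $v_j\in\mathcal C$ with $\Pi_{1/j}v_j=v_j$. Since $v_j\in\Pi_1\mathcal C$, a subsequence converges to some $v\in\mathcal C$. For every $t>0$ we then have $\Pi_tv=\lim\Pi_{\lfloor jt\rfloor/j}v_j=v$.
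\end{proof}

\begin{proposition}\label{PP4}
Let $\Omega$, $\Theta$ and $\eps$ be given, and let \eqref{2-2} be the reduced system of a circuit.
\begin{itemize}[leftmargin=0.9cm]
\item[(i)] If \eqref{2-2} has $n_0$ linearly stable equilibria in $[0,\infty)^n\setminus\{0\}$, then the conclusion of Theorem~\ref{THM1} holds.
\item[(ii)] If \eqref{2-2} has a nonconstant hyperbolic attracting periodic orbit in $(0,\infty)^n$, then the conclusion of Theorem~\ref{THM2} holds.
\end{itemize}
\end{proposition}

\begin{proof}
We take $m$ as in \eqref{4-2}. The parameters are chosen in the order $s$, $\tau$, $M$, and the constants below do not depend on them. Observe that for a fixed $y^*\in[0,\infty)^n$, the function $v^*=\sum_iy_i^*\varphi_i$ satisfies
\begin{equation}\label{4-8}
v^*\in X^+,\qquad y(v^*)=y^*,\qquad E(v^*)=s\|\omega v^*\|^2\leq Cs .
\end{equation}

(i) For each of the equilibria $y^*$, choose a positive definite quadratic form $P$ such that $P(y-y^*,F(y))\leq-c|y-y^*|^2$ near $y^*$. Fix $\rho>0$ so small that the ellipsoids $\{P(y-y^*)\leq2\rho\}$ lie in these neighborhoods, are pairwise disjoint and omit the origin. Take $R$ so that they all lie in $\{|y|\leq R\}$. Define the continuous convex functional
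\[
\mathcal V(v)=P\big(y(v)-y^*\big)+s^{1/8}E(v).
\]
As long as $\mathcal V\leq2\rho$, Lemma~\ref{LEM41} and the inequality $E\leq2sG\leq G$ give, for small $s$,
\[
\dot{\mathcal V}\leq-c|y-y^*|^2+Cs^{1/4}G+s^{1/8}(C-cG)\leq-c_1\mathcal V+C_1s^{1/8}.
\]
Take $s$ so small that $C_1s^{1/8}<c_1\rho$. Then the sets $\{\mathcal V\leq\rho\}$ and $\{\mathcal V<\rho\}$ in $X^+$ are positively invariant, and they are nonempty by \eqref{4-8}. By Lemma~\ref{LEM42}(ii), the first contains a steady state. The differential inequality shows that this steady state lies in the second. It is nonzero, hence positive. The closed sets $\{\mathcal V\leq\rho\}$ belonging to different equilibria are disjoint.

(ii) Let $\Upsilon_t$ be the flow of \eqref{2-2}, and let $y^*$ be a point of the periodic orbit. Follow points near $y^*$ to a transversal section through $y^*$, and then apply a high iterate of the Poincar\'e map. This produces a $C^1$ function $T>0$ near $y^*$ such that $y\mapsto\Upsilon_{T(y)}(y)$ fixes $y^*$ and has derivative of norm less than $\frac14$ there. For a small $\rho<|y^*|$ and all $y$ with $|y-y^*|\leq\rho$, we therefore have $T(y)\in[T_0,T_1]\subset(0,\infty)$ and
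\begin{equation}\label{4-9}
|\Upsilon_{T(y)}(y)-y^*|\leq\frac\rho2,\qquad\max_{0\leq t\leq T(y)}|\Upsilon_t(y)-y^*|\geq4\rho .
\end{equation}
Take $R$ such that $|\Upsilon_t(y)|\leq R-1$ for these $y$ and for $0\leq t\leq T_1$. Set
\[
\mathcal C=\{v\in X^+:\ |y(v)-y^*|\leq\rho,\ E(v)\leq1\}.
\]
This set is closed, convex and bounded in $L^2$. By \eqref{4-8} it has nonempty interior in $X^+$.

Consider a solution starting in $\mathcal C$. As long as $t\leq T_1$ and $|y|\leq R$, the first inequality in \eqref{4-3} gives
\[
\int_0^tG\leq C,\qquad E(t)\leq\exp(-ct/s)+Cs .
\]
The second inequality and Gronwall's lemma give $|y(t)-\Upsilon_t(y(0))|\leq Cs^{1/4}$. For small $s$ this is less than $\min\{1,\rho/2\}$, so the estimates hold on all of $[0,T_1]$. By \eqref{4-9}, the solution is again in $\mathcal C$ at time $T(y(0))$. At some earlier time it satisfies $|y-y^*|\geq3\rho$.

Lemma~\ref{LEM42}(i) now yields a periodic solution. It is not stationary, and it is nonzero and therefore positive. Finally, iterate the preceding argument. Every solution starting in $\mathcal C$ satisfies $|y-y^*|\leq\rho$ along one sequence of times tending to infinity, and $|y-y^*|\geq3\rho$ along another. Since $y$ is linear and bounded on $L^2$, the solution has no weak limit.
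\end{proof}

\section{Applications}\label{S5}
Both circuits lie in the plane $\mathbb Z^2\times\{0\}\subset\mathbb Z^N$.

\subsection{A bistable circuit}
\begin{proof}[Proof of Theorem~\ref{THM1}]
Take the cycle through
\[
(0,0),\ (1,0),\ (2,0),\ (2,1),\ (1,1),\ (0,1).
\]
In this order, its vertices are the narrow reservoir $1$, the wide reservoir $2$, a junction, the narrow reservoir $3$, the wide reservoir $4$, and a junction. Let $S_{ii}=-1$ and $S_{12}=S_{34}=2$, and let $\mu_k=\sigma_k=1$ at both junctions. With $\kappa=\kappa(1)\in(0,1)$, the reduced system is
\[
\begin{aligned}
\dot y_1&=-y_1+2y_2-y_1y_4,&\qquad\dot y_2&=2y_1-y_2-\kappa y_2^2,\\
\dot y_3&=-y_3+2y_4-y_3y_2,&\qquad\dot y_4&=2y_3-y_4-\kappa y_4^2 .
\end{aligned}
\]
At the equilibrium $(6/\kappa,3/\kappa,0,0)$ the Jacobian is block triangular, with diagonal blocks
\[
\begin{pmatrix}-1&2\\2&-7\end{pmatrix},\qquad\begin{pmatrix}-1-3/\kappa&2\\2&-1\end{pmatrix}.
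\]
Both have negative trace. Their determinants, $3$ and $3/\kappa-3$, are positive. So this equilibrium is linearly stable, and by symmetry so is $(0,0,6/\kappa,3/\kappa)$.

The union of $n_0$ disjoint translates of this cycle is a circuit. Its reduced system is the product of $n_0$ copies of the one above, and so has at least $2^{n_0}$ nonzero, nonnegative, linearly stable equilibria. Proposition~\ref{PP4}(i) completes the proof.
\end{proof}

\subsection{An oscillating circuit}
\begin{proof}[Proof of Theorem~\ref{THM2}]
Take the cycle through $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$. In this order, its vertices are the narrow reservoir $1$, the wide reservoirs $2$ and $3$, and a junction $k$. For $r>0$ and $\sigma\in(0,1]$ let
\[
S_{11}=r,\qquad S_{22}=S_{33}=-1,\qquad S_{12}=S_{23}=\sigma,\qquad\sigma_k=\sigma,\qquad\mu_k=\sigma^{-2}.
\]
In the variables defined by $y=(Y_1,\sigma Y_2,\sigma^2Y_3)$, the reduced system is
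\begin{equation}\label{5-1}
\dot Y_1=Y_1(r-Y_3)+\sigma^2Y_2,\qquad\dot Y_2=Y_1-Y_2+\sigma^2Y_3,\qquad\dot Y_3=Y_2-Y_3-\kappa(\sigma)Y_3^2 .
\end{equation}
Since $\kappa(\sigma)\leq\sigma^2$, as $\sigma\to0$ this vector field converges locally in $C^1$ to that of
\begin{equation}\label{5-2}
\dot Y_1=Y_1(r-Y_3),\qquad\dot Y_2=Y_1-Y_2,\qquad\dot Y_3=Y_2-Y_3 .
\end{equation}
System \eqref{5-2} is the classical logistic equation with a gamma-distributed delay \cite{Ma}. We check that its Hopf bifurcation is supercritical.

For $Y_1>0$, the substitution $x=\log(Y_1/r)$ turns \eqref{5-2} into
\[
\pi(d/dt)\,x+r(\exp x-1)=0,\qquad\pi(\lambda)=\lambda(\lambda+1)^2 .
\]
At $r=2$ the characteristic polynomial of the equilibrium $x=0$ is $(\lambda^2+1)(\lambda+2)$. Following the usual normal form computation \cite{Ku}, insert
\[
x=x_0+\big(A\exp(\mathrm it)+x_2\exp(2\mathrm it)+\text{complex conjugate}\big)+\cdots .
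\]
Since $\pi(2\mathrm i)+2=-6-6\mathrm i$, the quadratic terms give $x_0=-|A|^2$ and $x_2=(1-\mathrm i)A^2/12$. The resonant terms give, to leading order,
\[
\pi'(\mathrm i)\dot A+(r-2)A+2Ax_0+2\bar Ax_2+|A|^2A=0,\qquad\pi'(\mathrm i)=-2+4\mathrm i .
\]
Equivalently,
\[
\dot A=\frac{1+2\mathrm i}{10}(r-2)A-\frac{3+11\mathrm i}{60}|A|^2A .
\]
The eigenvalues cross the imaginary axis transversally, the first Lyapunov coefficient is negative, and the third eigenvalue is $-2$. By Hopf's theorem, for $r$ slightly larger than $2$ system \eqref{5-2} has a hyperbolic attracting periodic orbit near $(r,r,r)$. Fix such an $r$. The orbit persists for \eqref{5-1} when $\sigma>0$ is small, and it remains in $(0,\infty)^3$. Proposition~\ref{PP4}(ii) completes the proof.
\end{proof}

\end{document}
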